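\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Quasilocal Thermodynamics of Kerr and Kerr-anti-de Sitter Black Holes
in a Rigid Isothermal Cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider four-dimensional rotating black holes enclosed by a wall whose
intrinsic geometry is exactly that of a static round sphere of radius $R$. The
quasilocal energy $E(S,J,R)$ is then a thermodynamic potential, and the
temperature and angular velocity derived from it do not depend on the
counterterms. The Kerr metrics contain no such wall, so the black hole must be
deformed. We prove that the deformed solutions exist for every subextremal spin
in a sufficiently large cavity when $\Lambda=0$, and for small spin in a cavity
of any size when $\Lambda\leq0$. In the first case we compute the energy through
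order $R^{-7}$, exactly in the spin. In the second we compute it through order
$J^4$, exactly in $R$. We derive stability conditions in closed form, and show
that the reversal of angular velocity found earlier near the horizon is
accounted for by work done in moving the boundary.
\end{abstract}

\section{Introduction}

A black hole can be brought into thermal equilibrium by enclosing it in a
cavity. For static black holes this has been understood since the work of York
\cite{York} and its extension to anti-de Sitter (AdS) space \cite{BCM}. The
geometry of the wall is held fixed, and the quasilocal energy serves as the
internal energy. The same quantity gives the spectrum in finite-cutoff
holography, where a flow equation for it has been solved in three bulk dimensions
\cite{MMV} and, in higher dimensions, for states without momentum \cite{HKST}.

Rotation has proved harder. Brown, Martinez and York \cite{BMY} identified the
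boundary data and derived the first law. Martinez \cite{Martinez} computed the
energy inside a surface of constant Boyer-Lindquist radius to second order in
the spin. Dehghani and Mann \cite{DM} used counterterms to extend this
calculation, largely numerically, to general Kerr and Kerr-AdS parameters, and
analysed stability. Their method was later applied to Kerr-Newman phase
transitions \cite{HTWY}, and an averaged pressure has recently been proposed for
the same surfaces \cite{Quyet}.

These surfaces have two drawbacks. They have neither uniform temperature nor
uniform angular velocity, as was noted in Ref.~\cite{DM}, which suggested that an
isothermal boundary be studied instead. Their area and shape also depend on the
mass and spin. A derivative of the energy at fixed coordinate radius therefore
includes mechanical work, and changes when the counterterm is changed. To remove
both drawbacks one must fix the wall and let the interior geometry respond.
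Rotating solutions with a prescribed conformal class and mean curvature on the
wall have been found numerically \cite{AKW}, and the Dirichlet problem is known
to be well posed for short times under a convexity condition \cite{AnAnderson}.
We know of no earlier construction of a four-dimensional rotating black hole
inside a fixed round wall.

In this paper we construct such black holes and compute their energy. The main
results are Eq.~(\ref{kerrmain}), which holds for any subextremal spin, and
Eqs.~(\ref{adsmain}) and (\ref{W}), which hold for any cavity size. At order
$J^2$ and $\Lambda=0$ they reproduce the energy of Ref.~\cite{Martinez}, once the
latter is written in terms of the areal radius. The higher terms involve the
deformation of the geometry by the wall.

In Sec.~\ref{gen} we derive exact relations obeyed by all solutions in a round
cavity. Section~\ref{kerr} treats the Kerr black hole at arbitrary spin, and
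Sec.~\ref{ads} treats the Kerr-AdS black hole at arbitrary radius, with Kerr as a
special case. Each includes a stability analysis. The last section lists what
remains open.

\section{General Formalism}\label{gen}

We set $G=1$ and $\Lambda=-3/l^2$, allowing $l=\infty$. By a \emph{cavity
solution} we mean a stationary axisymmetric solution of
$R_{\mu\nu}=\Lambda g_{\mu\nu}$, invariant under $(t,\phi)\to(-t,-\phi)$ and under
equatorial reflection, which is regular between a nondegenerate horizon and a
wall with induced metric
\begin{equation}
\gamma_{ij}dx^idx^j=-dt^2+R^2(d\Theta^2+\sin^2\Theta\,d\phi^2).\label{wall}
\end{equation}
The horizon has area $4S$ and is generated by $\partial_t+\Omega\partial_\phi$,
with surface gravity $2\pi T$. The wall has unit lapse and zero shift, so its zero
angular momentum observers assign the same $T$ and $\Omega$ at every latitude.

Let $K_{ij}$ be the extrinsic curvature of the wall for the outward normal $n$,
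and put $\Pi^{ij}=K\gamma^{ij}-K^{ij}$. Then $H=\Pi^t{}_t$ is the mean curvature
of a cross section. We write $p=\frac12(\Pi^\Theta{}_\Theta+\Pi^\phi{}_\phi)$ and
denote averages over the sphere by $\av{\cdot}$. The quasilocal energy and
angular momentum \cite{BMY} are
\begin{equation}
E=E_{ct}(R)-\tfrac12R^2\av{H},\qquad J=\tfrac12R^2\av{\Pi^t{}_\phi}.\label{EJ}
\end{equation}
The stress tensor of any intrinsic counterterm has the symmetries of
(\ref{wall}). It therefore contributes a function of $R$ to $E$ and nothing to
$J$. The counterterms of Ref.~\cite{DM} give $E_{ct}=R$ for $\Lambda=0$ and
$E_{ct}=R^2/l+l/2$ for $\Lambda<0$. For variations among solutions with the
boundary metric (\ref{wall}), the first law of Ref.~\cite{BMY} reads
\begin{equation}
d(E-E_{ct})=T\,dS+\Omega\,dJ-R\av{p}\,dR.\label{first}
\end{equation}
It is convenient to define a function $\mu(S,J,R)$ by
\begin{equation}
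E=E_{ct}-R{\cal N},\qquad {\cal N}^2=1+\frac{R^2}{l^2}-\frac{2\mu}{R}.\label{mu}
\end{equation}
Thus ${\cal N}=R\av{H}/2$, which is positive for all the solutions below, and
\begin{equation}
T=\partial_S\mu/{\cal N},\qquad \Omega=\partial_J\mu/{\cal N}.\label{TO}
\end{equation}

The sign of $\Omega$ can be found without solving anything. Let $N$ be the lapse,
$X=g_{\phi\phi}$ and $\omega=-g_{t\phi}/X$. On a slice of constant $t$, the
$t\phi$ field equation and Eq.~(\ref{EJ}) give
\begin{equation}
D_a\Big(\frac XND^a\omega\Big)=0,\qquad
16\pi J=-\oint\frac XN\,\partial_n\omega\,dA,\label{flux}
\end{equation}
for any surface around the horizon. Now $\omega=\Omega$ on the horizon and
$\omega=0$ on the wall. Multiplying the first equation by $\omega$ and integrating,
we obtain
\begin{equation}
16\pi\,\Omega J=\int\frac XN\,|D\omega|^2\,dV .\label{sign}
\end{equation}
Hence $\Omega$ has the sign of $J$ in every cavity solution.

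The dependence on $R$ is controlled by the Gauss equation, as in
Refs.~\cite{MMV,HKST}:
\begin{equation}
K^2-K_{ij}K^{ij}=Q(\Pi)\equiv\tfrac12(\Pi^i{}_i)^2-\Pi_{ij}\Pi^{ij}
=\frac2{R^2}+\frac6{l^2}.\label{gauss}
\end{equation}
Split $\Pi$ into its spherical average $\bar\Pi$ and a remainder. The cross term
drops out of $\av{Q}$. Equation (\ref{first}) gives
$\av p=\av H+\frac12R\,\partial_R\av H$, so that
\[
Q(\bar\Pi)=2\av p\av H-\tfrac12\av H^2=\frac2{R^2}\,\partial_R(R{\cal N}^2)
=\frac2{R^2}+\frac6{l^2}-\frac{4\,\partial_R\mu}{R^2}.
\]
By (\ref{EJ}), the remainder consists of the dipole
$\Pi^t{}_\phi=3J\sin^2\Theta/R^2$ and a part $\hat\Pi$ orthogonal to it. We obtain
the exact flow equation
\begin{equation}
\Big(\frac{\partial\mu}{\partial R}\Big)_{S,J}=\frac{R^2}4\av{Q(\Pi-\bar\Pi)}
=\frac{3J^2}{R^4}+\frac{R^2}4\av{Q(\hat\Pi)}.\label{flow}
\end{equation}

We shall compare $\mu$ with the mass $M(S,J)$ of the undeformed Kerr-AdS black
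hole \cite{CCK}. In terms of the areal radius $r_h$ of the horizon,
\begin{equation}
M^2=m^2+\frac{2mJ^2}{r_h^3},\qquad S=\pi r_h^2,\qquad
m=\frac{r_h}2\Big(1+\frac{r_h^2}{l^2}\Big).\label{M}
\end{equation}

\section{Kerr Metric}\label{kerr}

Here $\Lambda=0$, and the subextremal range is $2\pi|J|<S$. We shall prove the
following.

\medskip\noindent
\emph{For each $j_0<1$ there is a constant $C$ such that cavity solutions exist,
and depend smoothly on $(S,J,R)$, for all $2\pi|J|\leq j_0S$ and $R\geq Cr_h$.
With $M=M(S,J)$ and $a=J/M$, their energy is $E=R(1-\sqrt{1-2\mu/R})$, where}
\begin{equation}
\mu=M-\frac{M^2a^2}{R^3}+\frac{M^2a^4}{2R^5}+\frac{M^3a^4}{2R^6}
-\frac{3M^4a^4+10M^2a^6}{15R^7}+O\Big(\frac{M^{17/2}}{R^{15/2}}\Big).
\label{kerrmain}
\end{equation}
\emph{The expansion may be differentiated with respect to the parameters.}
\medskip

We use Weyl coordinates,
\[
ds^2=-e^{2U}dt^2+X(d\phi-\omega dt)^2+e^{2\Gamma-2U}(d\rho^2+dz^2),\qquad
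X=\rho^2e^{-2U},
\]
and the twist potential $Y$, defined by $d\omega=\rho X^{-2}*dY$. The vacuum
equations say that $(X,Y)$ is a harmonic map from flat $\mathbb R^3$ to the
hyperbolic plane, and give $\Gamma$ by a quadrature \cite{Carter}:
\begin{gather}
\nabla^2U=\frac{|\nabla Y|^2}{2X^2},\qquad\nabla\cdot\frac{\nabla Y}{X^2}=0,
\label{hm}\\
\partial\Gamma\,\partial\rho=\rho\Big[(\partial U)^2+\frac{(\partial Y)^2}{4X^2}\Big].
\label{quad}
\end{gather}
Here $\partial$ is the holomorphic derivative in any conformal coordinate on the
$(\rho,z)$ plane, and $\Gamma=0$ on the axis.

The position of the wall is one of the unknowns. After a choice of length unit we
describe it by
\[
\rho=\sin\Theta,\qquad dz/d\Theta=-(1+q(\Theta))\sin\Theta,\qquad z(\pi/2)=0,
\]
and impose on it, for a constant $c$ to be chosen below,
\begin{equation}
U=c,\qquad\rho^{-4}\partial_nY=0,\qquad
(1+q)^2=1+\frac{e^{-2\Gamma}-1}{\sin^2\Theta}.\label{bc}
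\end{equation}
The first two conditions make the lapse and $\omega$ constant, and the third makes
the cross section round. A linear change of $t$ and $\phi$ then gives
(\ref{wall}) with $R=e^{-c}$.

Let $(U_K,Y_K)$ be the Kerr solution with parameters $M\ll1$ and $a$. All
estimates below are uniform for $|a|/M$ in a compact subset of $[0,1)$. With
$\sigma^2=M^2-a^2$, introduce conformal coordinates $(x,\theta)$ and the
Boyer-Lindquist radius $r$ by
\[
\rho=\sigma\sinh x\sin\theta,\qquad z=\sigma\cosh x\cos\theta,\qquad
r=M+\sigma\cosh x.
\]
Then
\[
Y_K=2Ma(\cos^3\theta-3\cos\theta)-\frac{2Ma^3\cos\theta\sin^4\theta}{r^2+a^2\cos^2\theta}.
\]
We look for a solution of the form
\[
U=U_K+u,\qquad Y=Y_K+\delta Y,\qquad\delta Y=w\,r^2\sin^4\theta .
\]
The functions $u$ and $w$ are even across the horizon $x=0$ and across the axis.
Under equatorial reflection $u$ and $q$ are even and $w$ is odd. The axis values
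of $Y$ are unchanged, so $J=Ma$.

We measure $u$ and $w$ by the supremum, over unit discs in the $(x,\theta)$ plane,
of $r^{1/2}$ times their H\"older $C^{2,\alpha}$ norm. Sources are measured in the
same way in $C^{0,\alpha}$, and $q$ in $C^{1,\alpha}(S^2)$. A diffeomorphism
supported near the wall maps the domain to the unit ball. The conditions
(\ref{bc}) then define smooth maps into $C^{2,\alpha}$, $C^{1,\alpha}$ and
$C^{1,\alpha}$ respectively. For the last of these, note that by (\ref{quad})
$d\Gamma/d\Theta$ is $\sin\Theta$ times a $C^{1,\alpha}$ function, so that near
either pole $\Gamma/\sin^2\Theta$ is a weighted average of that function.

The first step is to invert the linear problem. Let ${\cal L}$ be the
linearization of (\ref{hm}) about Kerr, together with the boundary operators $u$
and $\rho^{-4}\partial_n\delta Y$ on the unit sphere. After removing overall
factors, its leading terms are
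\begin{gather*}
u_{xx}+\coth x\,u_x+u_{\theta\theta}+\cot\theta\,u_\theta,\\
w_{xx}+\coth x\,w_x+w_{\theta\theta}+5\cot\theta\,w_\theta .
\end{gather*}
These are the Laplacians of $\mathbb H^2\times S^2$ and $\mathbb H^2\times S^6$
acting on invariant functions, so the horizon and the axis are interior points.
The other terms are of lower order with uniformly smooth coefficients, except for
a multiple of $u_\theta/\sin\theta$ in the equation for $w$. That coupling is
triangular. Hence ${\cal L}$ has index zero, and obeys local Schauder estimates,
first for $u$ and then for $w$, uniformly in $M$.

We claim that ${\cal L}^{-1}$ exists and is bounded uniformly for small $M$. The
argument is the usual one in gluing constructions. If the claim fails, there is a
sequence with $M\to0$, $\|(u,w)\|=1$ and ${\cal L}(u,w)\to0$. By the Schauder
estimates, $r^{1/2}(|u|+|w|)$ stays away from zero at some points with radii
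$r_j$. Rescaling about these points and passing to a subsequence, we obtain a
nonzero solution of a homogeneous problem, bounded by a multiple of $r^{-1/2}$.
There are three cases.

(a) If $r_j/M$ is bounded, the limit solves the linearized equations on the whole
Kerr exterior. The target of the harmonic map is negatively curved, so
$4u^2+(\delta Y/X)^2$ is subharmonic. This is the identity behind the black hole
uniqueness theorems \cite{Carter}. The function is regular on
$\mathbb H^2\times S^2$ and tends to zero at infinity, so it vanishes.

(b) If $r_j$ stays away from zero, the limit lives on the flat punctured ball.
There $u$ is harmonic in $\mathbb R^3$ and $\hat w=\delta Y/\rho^4$ is harmonic in
$\mathbb R^7$. They are $O(r^{-1/2})$ and $O(r^{-5/2})$, so both singularities are
removable. The boundary conditions $u=0$ and $\partial_r\hat w+4\hat w=0$ force
both functions to vanish.

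(c) If $M\ll r_j\ll1$, the same functions are harmonic on all of $\mathbb R^3$ and
$\mathbb R^7$ and decay at infinity. Again they vanish.

Each case is a contradiction, and the claim follows.

The second step is to build an approximate solution. We expand (\ref{hm}) and
(\ref{bc}), at fixed $(\rho,z)$, in homogeneous polynomials in $(M,a)$, and solve
through degree five. Each degree gives $q$ explicitly, together with a flat
Dirichlet problem for $u$ and a flat Robin problem for $\hat w$. We choose $c$ at
each degree so that $u$ vanishes at the origin.

We have $U_K=-M/\sqrt{\rho^2+z^2}$ up to degree three, and $Y_K$ is constant along
rays up to degree four. Hence $q$, $u$ and $w$ begin at degrees two, three and
four. The source for $u$ begins at degree six, so its terms $u_3,u_4,u_5$ are
harmonic polynomials, and they are $O(r^2)$ by symmetry. Likewise $\hat w_4$ is a
harmonic polynomial. The source for $w_5$ comes from
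$\nabla u_3\cdot\nabla Y_K$ and $\nabla U_K\cdot\nabla\delta Y_4$. It is
$O(M^5r^{-4})$ in the equation for $\hat w_5$ on $\mathbb R^7$, and so
$w_5=O(M^5)$. We cut $w_5$ off at $r\sim M$.

Each further degree in the Kerr coefficients brings a factor $M/r$. The resulting
error is therefore $O(M^6/r)$ in the $(x,\theta)$ form of (\ref{hm}), and $O(M^6)$
in (\ref{bc}). Its weighted norm is $O(M^{11/2})$.

The full system for $(u,w,q)$ is $({\cal L}(u,w),2q)$ plus a remainder. On a ball
of radius $O(M^2)$ the remainder has Lipschitz constant $O(M)$, because its linear
terms contain a derivative of $U_K$ or $Y_K$ at the wall, and its quadratic terms
lose at most $M^{-1/2}$ from the weight. The contraction mapping theorem gives an
exact solution, unique in that ball, within $O(M^{11/2})$ of the approximate one.
The fixed point equation depends smoothly on $\ln M$ and $a/M$, and differentiating
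it gives the same estimate for any fixed number of derivatives. At $a=0$ the
solution is Schwarzschild, by uniqueness.

It remains to check regularity. The functions $u$ and $w$ are smooth by elliptic
regularity. It follows that $\omega$ is smooth, even in $x$, and constant at $x=0$.
By (\ref{quad}), the gradient of $\Gamma-\Gamma_K$ is smooth with the correct
parity, except perhaps at the poles of the horizon, where it is bounded. The
equations also imply, with gradients taken in the $(x,\theta)$ plane,
\[
\Gamma_{xx}+\Gamma_{\theta\theta}=-|\nabla U|^2+\frac{3|\nabla Y|^2}{4X^2}.
\]
Thus $\Gamma-\Gamma_K$ has a smooth Laplacian and is smooth at the poles too.
Finally, (\ref{quad}) makes $\Gamma-\Gamma_K-2u$ constant at $x=0$, so the surface
gravity is constant. The metric is therefore a cavity solution.

Near the horizon $u,w=O(M^5)$, so $S$ differs from its Kerr value by a relative
amount $O(M^5)$, as do its derivatives. After restoring the length unit we may
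therefore use $(S,J,R)$ as parameters throughout the stated range. We may also
replace the Kerr parameter $M$ by $M(S,J)$ to the accuracy needed below.

We turn to the energy. Up to $O(M^{11/2})$, $\hat\Pi$ is a polynomial of degree
five in $(M,a)$. It vanishes at $M=0$. It also vanishes through first order in
$a$, since to that order a sphere of constant $r$ in Kerr satisfies (\ref{bc}) and
carries only the dipole. The polynomial is therefore divisible by $Ma^2$. Since
$\mu$ is even in $a$ and tends to $M$ as $R\to\infty$, integration of (\ref{flow})
gives
\begin{equation}
\mu=M-\frac{J^2}{R^3}+\frac{M^2a^4}{R^5}
\Big(c_1+c_2\frac MR+c_3\frac{M^2}{R^2}+c_4\frac{a^2}{R^2}\Big)
+O\Big(\frac{M^{17/2}}{R^{15/2}}\Big),\label{cs}
\end{equation}
where the $c_i$ are pure numbers.

The first three are fixed by the $J^4$ term of $\mu-M$, which we call $WJ^4$. In
Sec.~\ref{ads} we compute $W$, independently of the present section, for any
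smooth family of cavity solutions passing through the static one. For $\Lambda=0$
the result is
\begin{equation}
W=\frac{5R^4-10mR^3+3m^2R^2-2m^3R+2m^4}{10m^2R^6(R-m)(R^2-2mR+2m^2)}.\label{Wflat}
\end{equation}
Its expansion at large $R$ gives $c_1=c_2=\frac12$ and $c_3=-\frac15$.

For $c_4$ we need $\hat\Pi$ only to first order in $M$, that is, in linearized
gravity. There the Kerr multipole of order $L$ is proportional to $Ma^L$, and
different multipoles are orthogonal. Only the current octupole contributes to
$M^2a^6$. On the axis the linearized Kerr field is
$\omega=2Maz/(z^2+a^2)^2$, which fixes its amplitude. Adding the regular solution
that cancels it on the wall gives, in flat spherical coordinates,
\[
\omega_3=-\tfrac23Ma^3P_3'(\cos\Theta)\Big(\frac1{r^5}-\frac{r^2}{R^7}\Big).
\]
The corresponding orthonormal component of $\hat\Pi$ is
$-\frac12R\sin\Theta\,\partial_r\omega_3$. Since
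$\av{\sin^2\Theta\,P_3'^2}=12/7$, it contributes $14M^2a^6/3R^8$ to (\ref{flow}).
Hence $c_4=-\frac23$, and (\ref{kerrmain}) is proved.

As a check, the mass quadrupole $U=Ma^2P_2\,(r^{-3}-r^2/R^5)$ perturbs $H$ by
$-2\partial_rU$ and leaves the spatial stress unchanged. It contributes
$-5M^2a^4/2R^6$ to (\ref{flow}), which gives $c_1=\frac12$ again.

We can now analyse stability. By (\ref{TO}), the heat capacity at fixed $J$ and
$R$ has the sign of $(R-2\mu)\partial_S^2\mu+(\partial_S\mu)^2$. The term
$-J^2/R^3$ does not depend on $S$, so the $S$ derivatives of $\mu$ agree with those
of $M$ up to order $R^{-5}$. With $\varsigma=\sqrt{1-a^2/M^2}$, Eq.~(\ref{M}) gives
$-M\partial_S^2M/(\partial_SM)^2=(\varsigma^2+2\varsigma-2)/\varsigma^2$. The heat
capacity therefore diverges on the curve
\begin{equation}
\frac{\varsigma^2+2\varsigma-2}{\varsigma^2}=\frac M{R-2M}+O\Big(\frac{M^5}{R^5}\Big),
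\label{stab}
\end{equation}
and is positive for faster rotation. At $R=\infty$ this is Davies' point
$\varsigma=\sqrt3-1$ \cite{Davies}. For the static solution there is no error
term, and the same formula gives York's threshold $R=3M$ \cite{York}.

Dehghani and Mann found that $\partial E/\partial J$ at fixed Boyer-Lindquist
radius becomes negative for small boundaries, and suggested a form of
superradiance as the cause. Equation (\ref{sign}) excludes such a reversal in a
rigid cavity. Its origin can be seen at order $J^2$. There the energy of
Refs.~\cite{Martinez,DM} equals (\ref{mu}) with $\mu=M-J^2/R^3$, evaluated at the
areal radius $R=r+a^2(1+m/r)/3r$. With $f=1-2m/r$ we have
$\partial_RE=-(1-\sqrt f)^2/2\sqrt f$ at $J=0$, and so
\begin{equation}
\Big(\frac{\partial E}{\partial J}\Big)_{S,r}
=\frac J{\sqrt f}\Big[\frac2{r_h^3}-\frac2{r^3}
-\frac{(1-\sqrt f)^2(r+m)}{3m^2r^2}\Big]+O(J^3).
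\end{equation}
The first two terms are $\Omega$. The third is the work done as the surface
expands with increasing spin, and it dominates as $r\to r_h$.

\section{Kerr-AdS Metric}\label{ads}

We now allow any $\Lambda\leq0$ and a wall at any distance from the horizon.
Define
\[
f=1+\frac{r^2}{l^2}-\frac{2m}r,\qquad\tau=\tfrac12rf'=\frac{r^2}{l^2}+\frac mr,
\qquad s=f+\tau .
\]
Our result is the following.

\medskip\noindent
\emph{For all $R>r_h>0$ there is a family of cavity solutions, analytic in $J$
near $J=0$, and}
\begin{gather}
\mu=M(S,J)-\frac{J^2}{R^3}+WJ^4+O(J^6),\label{adsmain}\\
W=\frac1{10m^2\tau R^5}\Big[2(f+2\tau)\Big(f-2+\frac{f+2\tau}{\tau+f\eta}\Big)
+\frac mR(3f+5\tau)\Big].\label{W}
\end{gather}
\emph{All functions are evaluated at $r=R$. The number $\eta\in(0,1)$ is the ratio
(\ref{eta}) for the regular static quadrupole perturbation of the nonrotating
black hole.}
\medskip

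We need Hartle's equations for slow rotation \cite{Hartle}. They apply here
because $\Lambda$ acts as a perfect fluid whose density and pressure sum to zero.
Through second order the metric is
\begin{align}
ds^2={}&-F(1+2hP_2)dt^2+(1+2\tilde hP_2)\frac{dr^2}F\nonumber\\
&+r^2(1+2kP_2)\big[d\theta^2+\sin^2\theta(d\phi-\omega dt)^2\big],\label{hartle}
\end{align}
where $F=f+2J^2(r^{-4}-r_h^{-3}r^{-1})$ and
$\omega=\mbox{const}+2J/r^3+O(J^3)$. With $v=h+k$ and $\lambda=4$, the field
equations are
\begin{align}
h+\tilde h&=\frac{6J^2}{r^4},\qquad
rv'=-\frac{2\tau}fh+\frac{6sJ^2}{fr^4},\nonumber\\
rh'&=-\Big(\frac{2\tau}f+\frac{1-f}\tau\Big)h-\frac\lambda{2\tau}v
+\Big(\frac\tau f-\frac1{2\tau}\Big)\frac{6J^2}{r^4}.\label{ode}
\end{align}
With $J=0$ and $\lambda=(L-1)(L+2)$, the same system governs static even-parity
perturbations of any order $L\geq2$ in Regge-Wheeler gauge.

Let the wall be at $r=R+\xi P_L$. It is round if $\xi=-Rk$, and its lapse is
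uniform if $h+\tau\xi/fR=0$. The boundary condition is thus
\begin{equation}
fh-\tau k=0\qquad\mbox{at }r=R.\label{wallbc}
\end{equation}

No nonzero regular homogeneous solution satisfies (\ref{wallbc}). The solution
bounded at the horizon is unique up to scale and has $h=fy$, where
\[
rv'=-2\tau y,\qquad
rfy'+\Big(4\tau+\frac{f(1-f)}\tau\Big)y=-\frac{\lambda v}{2\tau}.
\]
Take $y(r_h)=1$. Then $v(r_h)<0$, and $v$ decreases as long as $y>0$. At a first
zero of $y$ the second equation would give $y'>0$, which is impossible. So $h>0$
and $v<0$ for all $r>r_h$. Therefore
\begin{equation}
\eta\equiv-h/k\in(0,1),\qquad fh-\tau k=-k(\tau+f\eta)>0.\label{eta}
\end{equation}

We next prove existence. Dirichlet data are not elliptic for the Einstein
equations \cite{Anderson}, but they are better behaved when the extrinsic
curvature is definite \cite{Anderson,Witten,AnAnderson}. Following that idea, we
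replace them by an elliptic condition which is locally equivalent.

Let $\bar g$ be the Euclidean Schwarzschild-AdS metric with $r\leq R$. It is defined
on a disc times $S^2$, and we denote the angle on the disc by $\psi$. Consider
$C^{3,\alpha}$ metrics $g$ near $\bar g$ that are invariant under $\partial_\psi$,
$\partial_\phi$, $(\psi,\phi)\to(-\psi,-\phi)$ and equatorial reflection. Put
\begin{gather*}
\gamma(b,\nu)=b^2d\psi^2+R^2\big[d\Theta^2+\sin^2\Theta(d\phi+\nu\,d\psi)^2\big],\\
V_\mu=\bar\nabla^\nu g_{\mu\nu}-\tfrac12\bar\nabla_\mu{\rm tr}_{\bar g}\,g .
\end{gather*}
For a given twist $\nu$ we seek $(g,b)$ with
$R_{\mu\nu}-\Lambda g_{\mu\nu}=\nabla_{(\mu}V_{\nu)}$ and horizon area $4S$. On the
wall we require that $V=0$, that the induced metric be conformal to
$\gamma(b,\nu)$, and that (\ref{gauss}) hold.

Near $\bar g$ these conditions give what we want. The Bianchi identity implies
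$\nabla^2V_\mu+R_\mu{}^\nu V_\nu=0$, and so $V=0$ because $\Lambda\leq0$. The Gauss
equation then says that the induced metric $e^{2\varphi}\gamma(b,\nu)$ has scalar
curvature $2/R^2$, as $\gamma(b,\nu)$ does. The linearization of this equation for
$\varphi(\Theta)$ has eigenvalues $4[L(L+1)-1]/R^2\neq0$, and so $\varphi=0$. Both
arguments also apply to the linearized problem.

To check ellipticity, take a half-space perturbation
$e_{\mu\nu}\propto\exp(i\zeta\cdot x-|\zeta|x_n)$ with $e_{ij}=e_0\delta_{ij}$, and
put $\chi=e_0+e_{nn}$. The other boundary conditions are $V=0$ and
$\Pi^{ij}(\partial_ne_{ij}-2\partial_ie_{nj})=0$. In these we multiply by
$\epsilon\in[0,1]$ all tangential derivatives, and all terms containing the
trace-free part of $e_{ij}$. They become
\[
|\zeta|e_{ni}=-\tfrac i2\epsilon\zeta_i\chi,\qquad 4e_0=(1-\epsilon^2)\chi,\qquad
e_0=-\epsilon^2\frac{\Pi^{ij}\zeta_i\zeta_j}{\Pi^k{}_k|\zeta|^2}\,\chi .
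\]
The eigenvalues of $\Pi$ are $H=2\sqrt f/R$ and $p=s/R\sqrt f$, which are
positive. Hence $e_{\mu\nu}=0$ for every $\epsilon$. Our problem, $\epsilon=1$, is
therefore elliptic. It is also homotopic, through elliptic problems with the same
symmetries, to the self-adjoint problem for $\bar\nabla^2$ with Dirichlet
conditions on five components and Neumann conditions on the other five. Its index
on invariant tensors is thus zero. Adding the unknown $b$ and the area condition
does not change the index.

An element of the kernel solves the linearized Einstein equations, preserves $S$,
and changes the wall metric only through $b$. Each of its spherical harmonic
components lies in the kernel separately. The $\psi\phi$ component obeys
(\ref{flux}) with $\omega=0$ on both the horizon and the wall, so it vanishes. The
remaining components have even $L$. For $L=0$ the perturbation is pure gauge by
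Birkhoff's theorem, since $S$ and $R$ are fixed, and $\delta b=0$. For $L\geq2$ it
is pure gauge by (\ref{wallbc}) and (\ref{eta}). The wall conditions and the
symmetries make the gauge vector vanish on the wall, and $V=0$ then makes it vanish
everywhere.

The linearized problem is therefore invertible. The analytic implicit function
theorem gives solutions which are analytic in $\nu$, $S$ and $R$, and which extend
to small complex $\nu$. By uniqueness, $g_{\psi\phi}$ is odd in $\nu$, while $b$
and the other components are even. Setting $\psi=it/b$ and $\nu=-ib\Omega$ thus
gives a real Lorentzian metric. Its horizon is regular because the metric is
smooth on the disc, and its wall is (\ref{wall}) in corotating coordinates.
Equation (\ref{Om}) below shows that $\partial J/\partial\Omega\neq0$, so $J$ may be
used as the parameter.

We now compute $\mu$. Substitution shows that (\ref{ode}) has the regular
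particular solution
\begin{equation}
h_p=\frac{J^2(1+\tau)}{mr^3},\qquad k_p=\frac{J^2(f-2)}{mr^3},\qquad
fh_p-\tau k_p=\frac{J^2(f+2\tau)}{mr^3}.\label{part}
\end{equation}
Adding the multiple of the regular homogeneous solution required by
(\ref{wallbc}), we find
\begin{equation}
k(R)=\frac{J^2}{mR^3}\Big(f-2+\frac{f+2\tau}{\tau+f\eta}\Big).\label{kR}
\end{equation}

The $J^4$ term of $\mu$ follows from the $J^3$ term of $\Omega$, and this can be
found without solving the third order equations. Let $\bar\omega(r)$ be the average
of $\omega$ with weight $\sin^3\theta\,d\theta$. The average of $P_2$ with this
weight is $-\frac15$. Equation (\ref{flux}) on a sphere of constant $r$ therefore
gives, through order $J^3$,
\begin{equation}
\bar\omega'=-\frac{6J}{r^4}\Big[1-\tfrac15(h+\tilde h-4k)\Big].\label{ombar}
\end{equation}
On the horizon and on the wall $\omega$ takes constant values $\omega_h$ and
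$\omega_w$. Allowing for the displacement $\xi=-Rk$ of the wall, we have
$\bar\omega(r_h)=\omega_h$ and $\bar\omega(R)=\omega_w+6Jk(R)/5R^3$.

The correction in (\ref{ombar}) is a total derivative. Indeed, the function
\[
Z=\frac f{r^2}\Big[2k+\frac{2v-(s-1)h+3J^2/r^4}\tau\Big]+\frac{5J^2}{r^6}
\]
obeys
\begin{equation}
Z'=-\frac{3m}{r^4}(h+\tilde h-4k).\label{Z}
\end{equation}
To verify this, use $rf'=2\tau$, $r\tau'=s-1$ and $3m/r=1+\tau-f$. For a
homogeneous solution, (\ref{ode}) gives $r^3Z'=4(1+\tau-f)(v-h)$. For the solution
(\ref{part}), $Z=J^2(5-3f)/r^6$. Both agree with (\ref{Z}).

At the horizon $Z=5J^2/r_h^6$. At the wall $h=\tau k/f$ and $v=sk/f$, so that
\[
Z(R)+\frac{3mk(R)}{R^3}=\frac{2(f+2\tau)k(R)}{\tau R^2}
+\frac{(3f+5\tau)J^2}{\tau R^6}=10mWJ^2,
\]
where we have used (\ref{kR}) and the definition (\ref{W}). The lapse of
(\ref{hartle}) on the wall and ${\cal N}$ both equal $\sqrt{F(R)}+O(J^4)$, because
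$P_2$ averages to zero on the sphere. Combining (\ref{TO}), (\ref{ombar}) and
(\ref{Z}), we obtain, up to $O(J^5)$,
\begin{equation}
\partial_J\mu={\cal N}\Omega=\omega_h-\omega_w
=2J\Big(\frac1{r_h^3}-\frac1{R^3}\Big)+4J^3\Big(W-\frac1{2mr_h^6}\Big).\label{Om}
\end{equation}
Now $\mu=m$ at $J=0$, and (\ref{M}) gives $M=m+J^2/r_h^3-J^4/2mr_h^6+O(J^6)$.
Integration of (\ref{Om}) proves (\ref{adsmain}).

For $\Lambda=0$ the regular homogeneous solution is $h=r(r-2m)$, $k=2m^2-r^2$. Then
$\eta=R(R-2m)/(R^2-2m^2)$, and (\ref{W}) reduces to the rational function
(\ref{Wflat}) used in the previous section.

For $\Lambda<0$ and arbitrary spin we have only a conditional result. Suppose that
a branch with given $S$ and $J$ exists for all large $R$, and that $\mu$ and
$R^3(\Pi-\bar\Pi)$ tend to their Kerr-AdS values. Put $a=J/M$ and $\Xi=1-a^2/l^2$.
Apart from spherically symmetric terms, the Kerr-AdS value of $\Pi$ is that of a
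conformal fluid rotating with speed $(a/l)\sin\Theta$ \cite{BLLM}, namely
\[
\frac{Ml\,\Xi^2}{R^3}\,\Upsilon^3(3u^iu^j+\gamma^{ij}),\qquad
\Upsilon^{-2}=1-\frac{a^2}{l^2}\sin^2\Theta .
\]
Equation (\ref{flow}) then gives
$R^4\partial_R\mu\to\frac32M^2l^2(1-\Xi^4\av{\Upsilon^6})$, and hence
\begin{equation}
\mu=M-\frac{M^2l^2}{2R^3}\Big[1-\frac{\Xi^3}4-\frac{3\Xi^2}8
-\frac{3l\,\Xi^{3/2}}{8a}\arcsin\frac al\Big]+o(R^{-3}).\label{adslarge}
\end{equation}
For small spin the coefficient of $R^{-3}$ is $-J^2+3J^4/5m^2l^2$. This agrees with
(\ref{W}), which behaves as $3/(5m^2l^2R^3)$ at large $R$, and provides an
independent check on it.

We finally consider stability when both heat and angular momentum are exchanged
with the wall. At $J=0$ the Hessian of $E(S,J)$ is diagonal, and by (\ref{Om}) the
moment of inertia is
\begin{equation}
I=(\partial_J^2E)^{-1}=\frac{r_h^3R^3\sqrt{f(R)}}{2(R^3-r_h^3)}>0.
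\end{equation}
Every static solution with positive heat capacity therefore extends to rotating
solutions that are locally stable at fixed $T$ and $\Omega$. For $\Lambda=0$ these
have $2m<R<3m$.

We can also locate the transition to hot flat space, whose free energy
$E-TS-\Omega J$ vanishes. Without rotation it occurs at $r_h=8R/9$ and
$T=27/32\pi R$ \cite{York}. Rotation lowers the free energy of the black hole by
$\frac12I\Omega^2$, and so shifts the transition by $\delta T=-I\Omega^2/2S$. This
gives
\begin{equation}
T=\frac{27}{32\pi R}\Big[1-\frac{64}{217}\Omega^2R^2+O(\Omega^4R^4)\Big].
\end{equation}

\section{Closing Remarks}

We have constructed rotating black holes inside a wall of fixed round geometry,
with uniform temperature and angular velocity. This supplies the isothermal
boundary asked for in Ref.~\cite{DM}. It also gives four-dimensional black holes
a property that is automatic for the BTZ black hole, where a circle of fixed
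radius has the same geometry in every state. The temperature, angular velocity and
stability conditions are independent of the counterterms, and the angular velocity
always has the sign of $J$. The energy is given by (\ref{kerrmain}) for any
subextremal Kerr spin, and by (\ref{adsmain}) for any radius and any
$\Lambda\leq0$.

Several cases remain open. Our existence proofs do not reach rapid rotation in a
small cavity, or the extremal limit, and they give no numerical value for the
constant $C$ or for the radius of convergence in $J$. Equation (\ref{adslarge})
assumes that the Kerr-AdS branch persists at large spin. We have proved only local
uniqueness, so other solutions with the same boundary data may exist. Our stability
statements are thermodynamic rather than dynamical. The relations (\ref{sign}) and
(\ref{flow}) are exact, and apply to any continuation of these families into the
remaining region.

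\end{document}
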